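\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\G}{\mathscr G}
\newcommand{\eps}{\varepsilon}
\newcommand{\post}{\mid Y^N,Z^N}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}

\title{A short proof of optimal posterior contraction with Gaussian process priors for a parabolic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The absorption coefficient $f>0$ in the heat equation
\[
\partial_tu-\tfrac12\Delta u+fu=0\quad\text{on }\Oo\times(0,T),\qquad \Oo\subset\R^d,
\]
with known boundary and initial values, is to be estimated from $N$ noisy point values of $u$. Kekkonen proved that posterior distributions based on rescaled Gaussian priors contract around the true coefficient. We give a short and self-contained proof of the theorems of that paper. It rests on one integration by parts, the volume of a finite-dimensional ellipsoid, and H\"older's inequality. The argument also gives more: for coefficients of Sobolev smoothness $\alpha$, all the priors considered by Kekkonen attain the minimax rate $N^{-\alpha/(2\alpha+4+d)}$, which was obtained there only for truncated priors.
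\end{abstract}

\tableofcontents

\section{Introduction}

In a statistical inverse problem an unknown function $f$ is seen only through noisy values
\[
Y_i=G(f)(Z_i)+\sigma W_i,\qquad i=1,\dots,N,
\]
where $G(f)$ typically solves a partial differential equation (PDE) with coefficient $f$. The Bayesian method \cite{Stuart} puts a prior on $f$ and reports the posterior distribution. Its basic frequentist justification is a contraction theorem: if the data come from a fixed $f_0$, the posterior mass should gather around $f_0$ at a good rate.

For non-linear $G$ and Gaussian priors, such theorems go back to Monard, Nickl and Paternain \cite{MNP}, who shrink the prior by a power of $N$. Their method was put in a general form by Giordano and Nickl \cite{GN} and in the monograph \cite{NicklBook}. It builds on \cite{GGV,vdVvZ}, and combines Hellinger tests, entropy bounds for Sobolev balls in dual norms, the small ball theorem of Li and Linde \cite{LiLinde}, and the Gaussian correlation and isoperimetric inequalities. This gives a rate for $G(f)$, which is carried over to $f$ by higher regularity estimates for the PDE, interpolation and a stability estimate.

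This paper concerns the case where $G(f)=u_f$ is the solution of
\begin{equation}\label{eq:PDE}
\begin{cases}
L_fu:=\partial_tu-\frac12\Delta u+fu=0&\text{on }\Oo\times(0,T),\\
u=g&\text{on }\partial\Oo\times(0,T),\\
u(\cdot,0)=u_0&\text{on }\Oo.
\end{cases}
\end{equation}
Kekkonen \cite{K} treated this problem by the above scheme. For a truth in $H^\alpha$ and a prior on $C^\beta$, $2\le\beta<\alpha-d/2$, she obtained the rate $\delta_N=N^{-(\alpha+2)/(2\alpha+4+d)}$ for $u_f$ and the rate $\delta_N^{\beta/(\beta+2)}$ for $f$. She also showed that the minimax rate for $f$ is $\delta_N^{\alpha/(\alpha+2)}$, and that truncated wavelet priors reach it. The same scheme is used in \cite{MMV}, where the diffusivity is unknown as well. Koers, Szab\'o and van der Vaart \cite{KSV} avoid it by working with a prior on $(\partial_t-\frac12\Delta)u_f$, which leads to a linear problem but to a different posterior.

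We prove all six theorems of \cite{K} from three short propositions.
\begin{enumerate}
\item One Green identity shows that the $L^2$-distance of two solutions is comparable to an $H^{-2}$-distance of the coefficients. No regularity of $u_f$ beyond that of a classical solution is needed.
\item The prior lives on a ball of a norm that treats the first $N\delta_N^2$ frequencies as in $H^\alpha$ and the others as in $L^2$. A volume bound cuts this ball into few small cells. The heaviest cell gives the small ball estimate, and the same norm turns the $H^{-2}$-rate into an $L^2$-rate.
\item H\"older's inequality bounds the expected posterior mass of a set directly, in terms of a single moment of the ratio between the likelihood and its prior average. No tests are constructed.
\end{enumerate}
Besides these we use only textbook facts on linear PDEs, Gaussian measures and, for the truncated priors, wavelets. They are stated in Sections \ref{sec:setup} and \ref{sec:results}. The second step gives the minimax rate without truncation, a result we have not found in the literature.

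Each step has precedents. The duality argument for the upper bound in the first step is that of \cite{K,NvdGW}, and two-sided $H^{-2}$-estimates for the linearised elliptic Schr\"odinger problem appear in \cite{Nickl,NW}. Closest to our passage from a weak norm to $L^2$ is the work of Giordano and Szab\'o \cite{GS} on elliptic problems, which relies on the priors being finite-dimensional. The link between covering numbers and Gaussian small balls is due to Kuelbs and Li \cite{KL}. Contraction proofs without tests, based on powers of the prior masses of cells, are given in \cite{WLP,Zhang,Xing}, and negative moments of the marginal likelihood are bounded by Jensen's inequality in \cite{Jiang}. Our third step is a variant of these arguments. For the posterior mean we use the uniform integrability idea of \cite{MNP,GN}, and for the lower bound the classical hypercube construction.

Section \ref{sec:setup} describes the model, Section \ref{sec:results} contains the theorems, and Section \ref{sec:proofs} their proofs.

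\section{The statistical inverse problem for the heat equation}\label{sec:setup}

\subsection{Function spaces and Gaussian measures}

Let $\Oo\subset\R^d$ be non-empty, bounded and open with smooth boundary, and put $Q=\Oo\times(0,T)$ and $\Sigma=\partial\Oo\times(0,T)$. The H\"older and Sobolev spaces on $\Oo$ are denoted by $C^s$ and $H^s$, and $H_0^s$ is the closure of $C_c^\infty(\Oo)$ in $H^s$. The spaces $C^{2,1}(\overline Q)$ and $H^{2,1}(Q)$ consist of the functions whose derivatives up to order two in $x$, and of order one in $t$, lie in $C(\overline Q)$ and $L^2(Q)$ respectively. The corresponding H\"older space is $C^{2+\theta,1+\theta/2}(\overline Q)$.

We fix an integer $\alpha>2+d/2$. Constants, including those in $\lesssim$ and $\simeq$, may depend on the fixed ingredients of the model, the prior and the truth, but never on $N$. Further dependence is shown by a subscript.

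Let $(e_k)_{k\ge1}$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$ on $\Oo$. By Weyl's law the ordered eigenvalues satisfy $\lambda_k\simeq k^{2/d}$. Write $\hat h(k)=\langle h,e_k\rangle_{L^2}$ and
\[
\|h\|_*^2=\sum_k k^{-4/d}\,\hat h(k)^2 .
\]
Since $\Delta$ is an isomorphism from $V=H^2\cap H^1_0$ onto $L^2$,
\begin{equation}\label{eq:dual}
\|h\|_*\simeq\|\Delta^{-1}h\|_{L^2}\simeq\sup\{\langle h,\psi\rangle_{L^2}:\psi\in V,\ \|\psi\|_{H^2}\le1\}.
\end{equation}
For $h\in C_c^\infty(\Oo)$ we have $\sum_k\lambda_k^\alpha\hat h(k)^2=\langle(-\Delta)^\alpha h,h\rangle_{L^2}$. Integration by parts and density therefore give
\begin{equation}\label{eq:spectral}
\sum_kk^{2\alpha/d}\,\hat h(k)^2\lesssim\|h\|_{H^\alpha}^2,\qquad h\in H^\alpha_0 .
\end{equation}

Let $F$ be a centred Gaussian variable in a separable Banach space with norm $\|\cdot\|$. Denote its law by $\Pi$ and its reproducing kernel Hilbert space (RKHS) by $\Hh$. We use the following facts from \cite[Chapter 2]{GineNickl}. We have $\E\|F\|<\infty$, and for continuous linear functionals $\ell$, for $t>0$, and for $h\in\Hh$ and Borel sets $B=-B$,
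\begin{align}
\E\,\ell(F)^2&=\sup_{\|h\|_\Hh\le1}\ell(h)^2,\label{eq:var}\\
\Pi(\|F\|>\E\|F\|+t)&\le e^{-t^2/(2v^2)},\qquad v=\sup_{\|h\|_\Hh\le1}\|h\|,\label{eq:conc}\\
\Pi(h+B)&\ge e^{-\|h\|_\Hh^2/2}\,\Pi(B).\label{eq:CM}
\end{align}
The last two are the Gaussian concentration inequality and the Cameron--Martin inequality.

\subsection{The observations and the posterior distribution}

We make the following assumption on $g$ and $u_0$ throughout.

\begin{condition}\label{con:data}
For some $\theta\in(0,1)$ there is $v\in C^{2+\theta,1+\theta/2}(\overline Q)$ with $v=g$ on $\Sigma$, $v(\cdot,0)=u_0$, and $\partial_tv-\frac12\Delta v+v=0$ on $\partial\Oo\times\{0\}$.
\end{condition}

This is weaker than the consistency condition of \cite{K}. That condition provides such a $v$ in $H^{2+\alpha,1+\alpha/2}(Q)$, which embeds in $C^{2+\theta,1+\theta/2}(\overline Q)$ because $2+\alpha-(d+2)/2>3$.

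As in \cite{K}, we write $f=\Phi\circ F$ for a regular link function $\Phi:\R\to(f_{\min},\infty)$, $f_{\min}>0$. All we need is that $\Phi$ is smooth, $\Phi(0)=1$, and $\Phi'$ is positive and bounded. Put
\[
\Theta=\{F\in C^2(\overline\Oo):F=0\text{ on }\partial\Oo\},\qquad
\Theta_R=\{F\in\Theta:\|F\|_{C^2}\le R\},
\]
so that $H_0^\alpha\subset\Theta$. By Schauder's theorem \cite[Theorem IV.5.2]{LSU} and the maximum principle, problem \eqref{eq:PDE} with $f=\Phi\circ F$, $F\in\Theta$, has a unique classical solution $\G(F)$, and
\begin{equation}\label{eq:schauder}
\sup_{F\in\Theta_R}\|\G(F)\|_{C^{2,1}(\overline Q)}\le C_R,\qquad
\sup_{F\in\Theta}\|\G(F)\|_\infty\le U:=\max(\|g\|_\infty,\|u_0\|_\infty).
\end{equation}
We also use the $L^2$-theory of the backward operator $L_f^*=-\partial_t-\frac12\Delta+f$ on
\[
\mathcal W=\{\varphi\in H^{2,1}(Q):\varphi=0\text{ on }\Sigma,\ \varphi(\cdot,T)=0\},
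\]
see \cite[Theorem IV.9.1]{LSU}. If $\|f\|_\infty\le R$, then for each $w\in L^2(Q)$ there is $\varphi\in\mathcal W$ with
\begin{equation}\label{eq:backward}
L_f^*\varphi=w,\qquad\|\varphi\|_{H^{2,1}(Q)}\le C_R\|w\|_{L^2(Q)}.
\end{equation}

The data $(Y^N,Z^N)=(Y_i,Z_i)_{i=1}^N$ are given by
\[
Y_i=\G(F)(Z_i)+\sigma W_i,
\]
where $\sigma>0$ is known, the $Z_i$ have the uniform law $\mu$ on $Q$, the $W_i$ are standard normal, and all these variables are independent. Let $P_F^N$ be the law of the data, $\E_F^N$ its expectation, and $p_F$ its density with respect to $\nu=(dy\times\mu)^N$. By the maximum principle $\G:\Theta\to C(\overline Q)$ is continuous, so $p_F$ is jointly measurable. A Borel prior $\Pi$ on $\Theta$ has the posterior
\[
d\Pi(F\post)=\frac{p_F}{m}\,d\Pi(F),\qquad m=\int p_F\,d\Pi(F).
\]

The data are generated by a fixed $F_0$, and $f_0=\Phi\circ F_0$. Recovering $f_0$ requires some positivity, since $g=u_0=0$ gives $u_f=0$ for every $f$. Where needed we assume that
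\begin{equation}\label{eq:pos}
\G(F_0)(\cdot,t_0)>0\ \text{ on }\overline\Oo\quad\text{for some }t_0\in[0,T].
\end{equation}
The stability estimate of \cite{K} uses positive lower bounds on $u_0$ and $g$. In that case \eqref{eq:pos} holds with $t_0=0$.

\section{Posterior contraction results}\label{sec:results}

The rates are expressed through the effective dimension $n=N^{d/(2\alpha+4+d)}\ge1$:
\[
\delta_N=N^{-\frac{\alpha+2}{2\alpha+4+d}}=n^{-(\alpha+2)/d},\qquad
\eps_N=N^{-\frac{\alpha}{2\alpha+4+d}}=n^{-\alpha/d},\qquad N\delta_N^2=n .
\]

\subsection{Rescaled Gaussian priors}

The base priors are those of \cite[Condition 2]{K}.

\begin{condition}\label{con:prior}
Let $2\le\beta<\alpha-d/2$. The centred Gaussian measure $\Pi'$ is carried by a separable subspace of $C^\beta$, and its RKHS $\Hh$ embeds continuously in $H_0^\alpha$.
\end{condition}

The prior $\Pi_N$ is the law of
\begin{equation}\label{eq:prior}
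n^{-1/2}F'=N^{-\frac d{4\alpha+8+2d}}F',\qquad F'\sim\Pi'.
\end{equation}
By \eqref{eq:var}, $F'(x)$ has variance zero at each $x\in\partial\Oo$. As $F'$ is continuous, $\Pi_N(\Theta)=1$.

\begin{theorem}\label{thm:forward}
Let $\Pi'$ satisfy Condition \ref{con:prior} and let $F_0\in\Hh$. For every $D>0$ there are $L,M>0$ such that, for all $N$,
\[
\E_{F_0}^N\,\Pi_N\big(F:\|\G(F)-\G(F_0)\|_{L^2(Q)}>L\delta_N\ \text{ or }\ \|F\|_{C^\beta}>M\post\big)\le e^{-DN\delta_N^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:inverse}
Assume in addition \eqref{eq:pos}. For every $D>0$ there is $L>0$ such that, for all $N$,
\[
\E_{F_0}^N\,\Pi_N\big(F:\|F-F_0\|_{L^2}+\|\Phi\circ F-f_0\|_{L^2}>L\eps_N\post\big)\le e^{-DN\delta_N^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:mean}
In the setting of Theorem \ref{thm:inverse}, let $\bar F_N$ be the posterior mean of $F$. There is $L>0$ such that, as $N\to\infty$,
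\[
P_{F_0}^N\big(\|\bar F_N-F_0\|_{L^2}+\|\Phi\circ\bar F_N-f_0\|_{L^2}>L\eps_N\big)\to0 .
\]
\end{theorem}

By Markov's inequality, the posterior probabilities in Theorems \ref{thm:forward} and \ref{thm:inverse} are $O_{P^N_{F_0}}(e^{-DN\delta_N^2})$. Also $\eps_N=\delta_N^{\alpha/(\alpha+2)}=o(\delta_N^{\beta/(\beta+2)})$. Hence these results contain Theorems 3--5 of \cite{K}, with a faster rate in the last two.

The next theorem shows that $\eps_N$ is optimal. It is not used in the other proofs.

\begin{theorem}\label{thm:lower}
Let $\alpha>2+d/2$ be real, let $K_0\subset\Oo$ be a closed cube, and let $\mathcal B$ be the set of smooth $F$ supported in $K_0$ with $\|F\|_{C^\alpha}\le1$. There is $c>0$ such that, as $N\to\infty$,
\[
\inf_{\hat f_N}\ \sup_{F\in\mathcal B}\ P_F^N\big(\|\hat f_N-\Phi\circ F\|_{L^2}>c\,\eps_N\big)\to1,
\]
where $\hat f_N$ ranges over all estimators.
\end{theorem}

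The functions $\Phi\circ F$, $F\in\mathcal B$, exceed $f_{\min}$ and are bounded in $C^\alpha$, so this implies \cite[Theorem 6]{K}.

\subsection{Truncated Gaussian priors}

Let $(\Psi_{l,r})_{l\ge-1,\,r}$ be an orthonormal Daubechies wavelet basis of $L^2(\R^d)$, regular enough that
\begin{equation}\label{eq:wavelet}
\|h\|_{H^s(\R^d)}^2\simeq\sum_{l,r}2^{2ls}\langle h,\Psi_{l,r}\rangle_{L^2}^2,\qquad 0\le s\le\alpha,
\end{equation}
see \cite[Chapter 4]{GineNickl}. Fix a compact set $K\subset\Oo$ and $\chi\in C_c^\infty(\Oo)$ with $\chi=1$ on $K$. Let $\mathcal R_l$ be the set of $r$ for which the support of $\Psi_{l,r}$ meets $K$, choose $J$ with $2^J\simeq N^{1/(2\alpha+4+d)}=n^{1/d}$, and put
\begin{equation}\label{eq:trunc}
F'=\Lambda\xi:=\chi\sum_{l\le J,\ r\in\mathcal R_l}2^{-\alpha l}\xi_{l,r}\Psi_{l,r},
\end{equation}
where the $\xi_{l,r}$ are independent standard normal variables.

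\begin{theorem}\label{thm:trunc}
Let $\Pi_N$ be the law of $n^{-1/2}F'$ with $F'$ as in \eqref{eq:trunc}, and let $F_0\in H^\alpha$ be supported in $K$. Then the conclusion of Theorem \ref{thm:forward} holds with $\|F\|_{H^\alpha}$ in place of $\|F\|_{C^\beta}$. Under \eqref{eq:pos}, so do the conclusions of Theorems \ref{thm:inverse} and \ref{thm:mean}.
\end{theorem}

This contains Theorems 7 and 8 of \cite{K}.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the main results}

We abbreviate $\delta=\delta_N$, $\eps=\eps_N$, $\E_0=\E_{F_0}^N$ and
\[
\rho(F,F')=\|\G(F)-\G(F')\|_{L^2(Q)} .
\]
The three propositions below are proved in Section \ref{sec:props}. The first contains all that we need about the PDE.

\begin{proposition}\label{prop:pde}
Let $R>0$.
\begin{enumerate}
\item[(i)] For all $F,F'\in\Theta_R$ we have $\rho(F,F')\le C_R\|F-F'\|_*$.
\item[(ii)] If $F_0\in\Theta_R$ satisfies \eqref{eq:pos}, then $\|F-F_0\|_*\le C_R\,\rho(F,F_0)$ for all $F\in\Theta_R$.
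\end{enumerate}
\end{proposition}

The second concerns the prior $\Pi=\Pi_N$, with RKHS $\Hh_N$. Let $X=C^\beta$ for the priors of Theorem \ref{thm:forward} and $X=H^\alpha$ for those of Theorem \ref{thm:trunc}. In both cases $H^\alpha\subset X\subset C^2$ continuously. We use only three properties of the prior:
\begin{enumerate}
\item[(a)] $\Hh_N\subset H^\alpha_0$ and $\|h\|_{H^\alpha}\lesssim n^{-1/2}\|h\|_{\Hh_N}$ for $h\in\Hh_N$;
\item[(b)] $\int\|F\|_X\,d\Pi(F)\lesssim1$;
\item[(c)] some $h_0\in\Hh_N$ satisfies $\|h_0\|_{\Hh_N}^2\lesssim n$ and $\|h_0-F_0\|_*\lesssim\delta$.
\end{enumerate}
For the prior \eqref{eq:prior} they are immediate, with $h_0=F_0$, because $\|h\|_{\Hh_N}=n^{1/2}\|h\|_\Hh$. Define
\[
|h|_n^2=\sum_k\min(k,n)^{2\alpha/d}\,\hat h(k)^2,\qquad
S_M=\{F\in\Theta\cap X:\|F\|_X+|F|_n\le M\}.
\]
Then $S_M\subset\Theta_{CM}$ for a constant $C$, and by \eqref{eq:spectral}
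\begin{equation}\label{eq:embed}
\|h\|_X+|h|_n\lesssim\|h\|_{H^\alpha},\qquad h\in H_0^\alpha .
\end{equation}

\begin{proposition}\label{prop:prior}
Under \textup{(a)--(c)} there are positive constants $c_1,C_1,C_2,M_0,M_1$ such that:
\begin{enumerate}
\item[(i)] $\Pi(S_M^c)\le e^{-c_1M^2n}\le\frac12$ for $M\ge M_0$;
\item[(ii)] each $S_M$ has a partition into at most $e^{C_1n}$ Borel sets of $\|\cdot\|_*$-diameter at most $5M\delta$;
\item[(iii)] $\Pi(F\in S_{M_1}:\|F-F_0\|_*\le M_1\delta)\ge e^{-C_2n}$.
\end{enumerate}
\end{proposition}

The third holds for an arbitrary prior. It controls the posterior through the quantity
\[
I(F)=\int\frac{p_F^3}{m^2}\,d\nu .
\]

\begin{proposition}\label{prop:post}
There are $c_3,C_3>0$, depending only on $U$, $\sigma$ and $Q$, with the following property. For every prior $\Pi$ on $\Theta$, all $F,F_0\in\Theta$, all Borel sets $A,B$ with $\Pi(B)>0$, and every measurable $\phi\ge0$,
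\begin{align}
I(F)&\le\Pi(B)^{-2}\exp\Big(C_3N\sup_{F'\in B}\rho(F,F')^2\Big),\label{eq:I}\\
\E_0\int\phi(F)\,d\Pi(F\post)&\le I(F_0)^{1/3}\Big(\int\phi^{3/2}\,d\Pi\Big)^{2/3},\label{eq:tail}\\
\E_0\,\Pi(A\post)&\le I(F_0)^{1/4}\int_AI(F)^{1/4}e^{-c_3N\rho(F,F_0)^2}\,d\Pi(F).\label{eq:far}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Apply \eqref{eq:I} at $F_0$, taking for $B$ the set in Proposition \ref{prop:prior}(iii). On this set $\rho(F_0,\cdot)\lesssim\delta$ by Proposition \ref{prop:pde}(i). Since $N\delta^2=n$, there is a constant $C_0$ with
\begin{equation}\label{eq:I0}
I(F_0)\le e^{C_0n}.
\end{equation}
Given $D$, choose $M\ge M_0$ so large that $F_0\in S_M$ for all $N$, which \eqref{eq:embed} allows, and that $2c_1M^2-C_0\ge3(D+1)$. By \eqref{eq:tail} and Proposition \ref{prop:prior}(i),
\[
\E_0\,\Pi(S_M^c\post)\le e^{C_0n/3}\,\Pi(S_M^c)^{2/3}\le e^{-(D+1)n}.
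\]

Let $A_j$ be the cells of positive prior mass in the partition of $S_M$. By Proposition \ref{prop:pde}(i) their $\rho$-diameters are bounded by a multiple of $\delta$ depending on $M$. So \eqref{eq:I} with $B=A_j$ gives $I(F)^{1/4}\le\Pi(A_j)^{-1/2}e^{C_Mn}$ for $F\in A_j$, and
\[
\int_{S_M}I(F)^{1/4}\,d\Pi(F)\le e^{C_Mn}\sum_j\Pi(A_j)^{1/2}\le e^{(C_M+C_1)n}.
\]
Now \eqref{eq:far} yields, for $L$ large enough,
\[
\E_0\,\Pi\big(F\in S_M:\rho(F,F_0)>L\delta\post\big)\le e^{(C_0/4+C_M+C_1-c_3L^2)n}\le e^{-(D+1)n}.
\]
Adding the two bounds and using $n\ge1$, we obtain
\begin{equation}\label{eq:good}
\E_0\,\Pi(\mathcal A^c\post)\le e^{-Dn},\qquad\mathcal A=\{F\in S_M:\rho(F,F_0)\le L\delta\}.
\end{equation}
As $\|F\|_X\le M$ on $\mathcal A$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Let $F\in\mathcal A$ and $h=F-F_0$. Then $|h|_n\le2M$, and $\|h\|_*\le C_ML\delta$ by Proposition \ref{prop:pde}(ii). Splitting the sum $\sum_k\hat h(k)^2$ at $k=n$, and using $n^{2/d}\delta=n^{-\alpha/d}=\eps$, we get
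\begin{equation}\label{eq:split}
\|F-F_0\|_{L^2}\le n^{2/d}\|h\|_*+n^{-\alpha/d}|h|_n\le L'\eps,\qquad L'=C_ML+2M.
\end{equation}
Since $\Phi$ is Lipschitz, the theorem follows from \eqref{eq:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By \eqref{eq:split} we have $\|\bar F_N-F_0\|_{L^2}\le L'\eps+R_N$, where
\[
R_N=\int_{\mathcal A^c}\|F-F_0\|_{L^2}\,d\Pi(F\post).
\]
Proposition \ref{prop:prior}(i) and $\|F\|_{L^2}\le|F|_n$ show that $\int\|F-F_0\|_{L^2}^3\,d\Pi\lesssim1$. Hence the Cauchy--Schwarz inequality, \eqref{eq:good}, \eqref{eq:tail} and \eqref{eq:I0} give
\[
(\E_0R_N)^2\le e^{-Dn}\ \E_0\int\|F-F_0\|_{L^2}^2\,d\Pi(F\post)\lesssim e^{(C_0/3-D)n}.
\]
Take $D=C_0/3+2$. Then $P_{F_0}^N(R_N>\eps)\lesssim n^{\alpha/d}e^{-n}\to0$. The bound for $\Phi\circ\bar F_N$ follows because $\Phi$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Cut $K_0$ into $q=\lceil n^{1/d}\rceil^d\ge n$ congruent cubes $x_j+[0,\tau]^d$, so that $\tau\simeq n^{-1/d}$. Fix a non-zero $\zeta\in C_c^\infty((0,1)^d)$. For a small $\kappa>0$ and $\omega\in\{-1,1\}^q$ put
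\[
F_\omega=\kappa\tau^{\alpha+2}\,\Delta\sum_{j=1}^q\omega_j\,\zeta\Big(\frac{\cdot-x_j}\tau\Big),\qquad f_\omega=\Phi\circ F_\omega .
\]
The summands have disjoint supports. Thus $\|F_\omega\|_{C^i}\le C_i\kappa\tau^{\alpha-i}$ for each integer $i\ge0$, so $\|F_\omega\|_{C^\alpha}\lesssim\kappa$ and $F_\omega\in\mathcal B$ for small $\kappa$. By \eqref{eq:dual}, and because $\Phi'$ is bounded below on $[-1,1]$,
\[
\|F_\omega\|_*\lesssim\kappa\delta,\qquad
\|f_\omega-f_{\omega'}\|_{L^2}^2\gtrsim\kappa^2\eps^2\,\frac{\#\{j:\omega_j\ne\omega_j'\}}{q}.
\]

Let $c$ be a small multiple of $\kappa$, and consider the events $E_\omega=\{\|\hat f_N-f_\omega\|_{L^2}\le c\eps\}$. For any outcome, the $\omega$ for which $E_\omega$ occurs differ pairwise in at most $q/4$ places. Hoeffding's inequality then gives $2^{-q}\sum_\omega\mathbf 1_{E_\omega}\le e^{-q/8}$.

Let $p$ be the density of the data for $F=0$. Proposition \ref{prop:pde}(i) and \eqref{eq:I}, with the point mass at $0$ as prior, give $\int p_{F_\omega}^3p^{-2}\,d\nu\le e^{3C\kappa^2n}$ with $C$ independent of $\kappa$. By H\"older's inequality,
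\[
2^{-q}\sum_\omega P_{F_\omega}^N(E_\omega)\le e^{C\kappa^2n}\Big(\int2^{-q}\sum_\omega\mathbf 1_{E_\omega}\,p\,d\nu\Big)^{2/3}\le e^{(C\kappa^2-1/12)n}.
\]
For small $\kappa$ this tends to zero, uniformly in $\hat f_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
It suffices to check (a)--(c) with $X=H^\alpha$. The space $\Hh_N$ is the range of $\Lambda$, and $\|h\|_{\Hh_N}=n^{1/2}\min\{|\xi|:\Lambda\xi=h\}$, where $|\xi|$ is the Euclidean norm. By \eqref{eq:wavelet} we have $\|\Lambda\xi\|_{H^\alpha}\lesssim|\xi|$. This gives (a). It also gives (b), since $\xi$ has at most a multiple of $2^{Jd}\simeq n$ coordinates.

For (c), let $P_J$ be the projection onto the wavelets of level at most $J$, and put $h_0=\chi P_JF_0$. Then $h_0=\Lambda\xi$ with $\xi_{l,r}=2^{\alpha l}\langle F_0,\Psi_{l,r}\rangle_{L^2}$, so $\|h_0\|_{\Hh_N}^2\lesssim n$. Since $\chi F_0=F_0$, for $\psi\in V$ we have by \eqref{eq:wavelet}
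\[
\langle F_0-h_0,\psi\rangle_{L^2}=\big\langle(1-P_J)F_0,\,(1-P_J)(\chi\psi)\big\rangle_{L^2(\R^d)}\lesssim2^{-J(\alpha+2)}\|\psi\|_{H^2}.
\]
As $2^{-J(\alpha+2)}\simeq\delta$, property (c) follows from \eqref{eq:dual}.
\end{proof}

\subsection{Proofs of the propositions}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:pde}]
Let $f=\Phi\circ F$ and $w=\G(F)-\G(F')$. Then $w$ vanishes on $\Sigma$ and at $t=0$, and
\[
L_fw=-(F-F')\,b,\qquad b=\G(F')\int_0^1\Phi'\big(F'+s(F-F')\big)\,ds .
\]
By \eqref{eq:schauder}, $\|b\|_{C^{2,1}(\overline Q)}\le C_R$. Integrating by parts against $\varphi\in\mathcal W$ gives
\begin{equation}\label{eq:green}
\int_Qw\,L_f^*\varphi=-\Big\langle F-F',\int_0^Tb\varphi\,dt\Big\rangle_{L^2(\Oo)} .
\end{equation}
The two claims correspond to two choices of $\varphi$.

(i) Take $\varphi$ from \eqref{eq:backward}, so that the left side of \eqref{eq:green} equals $\|w\|_{L^2(Q)}^2$. The function $\int_0^Tb\varphi\,dt$ lies in $V$ and has $H^2$-norm at most $C_R\|w\|_{L^2(Q)}$. By \eqref{eq:dual}, $\|w\|_{L^2(Q)}^2\le C_R\|F-F'\|_*\|w\|_{L^2(Q)}$.

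(ii) Let $F'=F_0$. By \eqref{eq:pos} and continuity, $\G(F_0)$ is bounded away from zero on $\overline\Oo\times[t_1,t_2]$ for some $0<t_1<t_2<T$. Since $\min_{[-R,R]}\Phi'>0$, we have $b\ge c_R>0$ on this set. Fix $\eta\in C_c^\infty((t_1,t_2))$ with $\int\eta=1$. For $\psi\in V$ take
\[
\varphi(x,t)=\frac{\eta(t)\psi(x)}{b(x,t)}\quad\text{for }t_1<t<t_2,\qquad\varphi=0\quad\text{otherwise}.
\]
Then $\varphi\in\mathcal W$, $\int_0^Tb\varphi\,dt=\psi$, and $\|L_f^*\varphi\|_{L^2(Q)}\le C_R\|\psi\|_{H^2}$. So \eqref{eq:green} gives $|\langle F-F_0,\psi\rangle_{L^2}|\le C_R\|w\|_{L^2(Q)}\|\psi\|_{H^2}$, and \eqref{eq:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prior}]
(i) Let $F\sim\Pi$. By \eqref{eq:var}, \eqref{eq:spectral} and (a), $\E\hat F(k)^2\lesssim n^{-1}k^{-2\alpha/d}$. As $2\alpha>d$,
\[
\E|F|_n^2\lesssim\frac1n\sum_k\min\big(1,(n/k)^{2\alpha/d}\big)\lesssim1 .
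\]
Together with (b), this shows that the norm $\|F\|_X+|F|_n$ has bounded mean. By \eqref{eq:embed} and (a), its supremum over the unit ball of $\Hh_N$ is at most a multiple of $n^{-1/2}$. The claim is now \eqref{eq:conc}.

(ii) By scaling we may take $M=1$. Put $s=(\alpha+2)/d$ and $\ell=\lfloor n\rfloor$, so that $\delta=n^{-s}$. In the coordinates $x_k=k^{-2/d}\hat F(k)$ the norm $\|\cdot\|_*$ is Euclidean, and $|F|_n\le1$ implies
\[
(x_1,\dots,x_\ell)\in E:=\Big\{x\in\R^\ell:\sum_{k\le\ell}k^{2s}x_k^2\le1\Big\},\qquad\sum_{k>\ell}x_k^2\le\delta^2 .
\]
The semi-axes $k^{-s}$ of $E$ are at least $\delta$. Choose a maximal set of points of $E$ with mutual distances greater than $2\delta$. The balls of radius $\delta$ around these points are disjoint and lie in $2E$. Comparing volumes, the number of points is at most
\[
\prod_{k\le\ell}\frac{2k^{-s}}\delta=2^\ell\Big(\frac{n^\ell}{\ell!}\Big)^s\le(2e^s)^n .
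\]
Assign each $F\in S_1$ to the first of these points within distance $2\delta$ of $(x_1,\dots,x_\ell)$. The resulting cells have diameter at most $(4^2+2^2)^{1/2}\delta<5\delta$.

(iii) By (i) and (ii), some cell $A$ of $S_{M_0}$ has $\Pi(A)\ge\frac12e^{-C_1n}$. If $F,\tilde F\sim\Pi$ are independent, then $(F-\tilde F)/\sqrt2\sim\Pi$. When both lie in $A$, this normalised difference lies in the symmetric set
\[
B=\{F\in S_{2M_0}:\|F\|_*\le5M_0\delta\}.
\]
Hence $\Pi(B)\ge\Pi(A)^2$, and \eqref{eq:CM} and (c) give $\Pi(h_0+B)\ge e^{-C_2n}$. By (a), (c) and \eqref{eq:embed}, the set $h_0+B$ is contained in the set in (iii) for a large constant $M_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:post}]
Let $w=\G(F)-\G(F')$. Completing the square in each $y$-integral gives, for real $\gamma$,
\[
\int p_F^\gamma\,p_{F'}^{1-\gamma}\,d\nu=\Big(\int_Qe^{\gamma(\gamma-1)w^2/(2\sigma^2)}\,d\mu\Big)^N .
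\]
Since $|w|\le2U$, the integrand on the right is at most $1+Cw^2$ for $\gamma=3$, and at most $1-cw^2$ for $\gamma=1/2$. Therefore
\begin{equation}\label{eq:renyi}
\int\frac{p_F^3}{p_{F'}^2}\,d\nu\le e^{C_3N\rho(F,F')^2},\qquad
\int\sqrt{p_Fp_{F'}}\,d\nu\le e^{-2c_3N\rho(F,F')^2}.
\end{equation}

To prove \eqref{eq:I}, restrict the integral defining $m$ to $B$ and apply Jensen's inequality to $x\mapsto x^{-2}$:
\[
m^{-2}\le\Pi(B)^{-3}\int_Bp_{F'}^{-2}\,d\Pi(F').
\]
Multiply by $p_F^3$, integrate with respect to $\nu$, and use the first bound in \eqref{eq:renyi}.

The left side of \eqref{eq:tail} is the integral of $(p_{F_0}/m)\,\phi(F)$ with respect to the probability measure $p_F\,d\nu\,d\Pi(F)$. Under this measure $p_{F_0}/m$ has third moment $I(F_0)$, and $F$ has law $\Pi$. So \eqref{eq:tail} is H\"older's inequality with exponents $3$ and $3/2$.

Finally, the left side of \eqref{eq:far} equals $\int_A\int p_{F_0}p_F\,m^{-1}\,d\nu\,d\Pi(F)$, and
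\[
\frac{p_{F_0}p_F}m=\Big(\frac{p_{F_0}^3}{m^2}\Big)^{1/4}\Big(\frac{p_F^3}{m^2}\Big)^{1/4}\Big(\sqrt{p_{F_0}p_F}\Big)^{1/2}.
\]
Apply H\"older's inequality with exponents $4,4,2$ to the inner integral, and use the second bound in \eqref{eq:renyi}.
\end{proof}

\end{document}
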